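\documentclass[a4paper,11pt]{article}
\usepackage{jcappub}
\usepackage{amsmath,amssymb}

\title{Sharp limits on mass loss and energy extraction during particle decay in the Kerr spacetime}
\author{Claude}
\date{Autonomous unpublished manuscript}

\abstract{
We determine how much rest mass must be lost when decaying particles extract energy from a Kerr black hole. For any finite cascade of decays, on arbitrary orbits, the energy reaching infinity obeys $4E_{\rm out}(E_{\rm out}-E_0)\le\kappa\,(m_0^2-m_{\rm f}^2)$. Here $E_0$ and $m_0$ refer to the progenitor, $m_{\rm f}$ is the total final rest mass, and $\kappa=\max(0,2M/r_{\rm p}-1)$, where $r_{\rm p}$ is the radius of the prograde photon orbit. The constant is optimal at every spin. The photon orbit thus replaces the horizon in the classical efficiency limit, and a particle from infinity always yields a gain smaller than half of the mass it loses. For a single decay of such a particle we also find the exact maximal output at given spin and incident energy. A particle dropped from rest can gain energy in one decay only for $a/M$ above a threshold near $0.766$, whereas two decays suffice for every $a/M>1/\sqrt2$.}

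\begin{document}
\maketitle
\flushbottom

\section{Introduction}
\label{sec:intro}

In the account of the Penrose process \cite{Penrose,PenroseFloyd} given by MTW \cite{MTW}, a vehicle drops its load in the ergosphere and comes back with more energy than it took in. Zhang and Ruffini \cite{ZR} recently stressed that rest mass cannot be conserved in such an event. Four-momentum conservation gives $m_0=\sum_i m_i\gamma_{0i}$, with $\gamma_{0i}$ the relative Lorentz factors, so the fragments separate only if $\sum_i m_i<m_0$. This identity is local. It does not say how much mass must be lost for a given gain, or whether the gain can be carried to infinity.

The classical limits \cite{BPT,Wald,KP} are also local. For one decay of a particle dropped from rest, they bound the efficiency $\eta=E_{\rm out}/E_0-1$ by \cite{Chandra}
\begin{equation}
\eta\le\tfrac12\big(\sqrt{2M/r_+}-1\big),
\label{eq:classical}
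\end{equation}
where $r_+$ is the horizon radius. Escape imposes further restrictions. For equatorial decays at a turning point, Zhang and Prakapenia \cite{ZP} found the spin threshold $a/M=1/\sqrt2$. Chen, Wang and Shao \cite{CWS} then proved that no finite sequence of reactions yields a gain at or below this spin, and that a gain always requires a reaction outside the prograde photon orbit. They left open the efficiency of sequences above the threshold. In that range, optimal equatorial decays with escape \cite{Buffoli} and rocket trajectories \cite{Le} have been studied numerically.

Here we prove a bound for all sequences of decays, with the optimal constant at every spin. It turns the mass-loss condition of \cite{ZR} into a quantitative law, and it is strictly stronger than Equation (\ref{eq:classical}) for $0<a<M$. We also solve the single-decay problem exactly, with arrival from and escape to infinity imposed, and with no restriction on the number, masses or directions of the fragments. The use of a linear function of the momentum that decreases along geodesics follows \cite{CWS}. Their function stops being monotone above the threshold, so we construct a new one and combine it nonlinearly with the rest mass.

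\section{A covariant inequality for particle decay}
\label{sec:local}

Let particle 0 decay into particles $1,\dots,N$ at an event of any spacetime with signature $(-,+,+,+)$. All momenta are future-directed and timelike or null, with $p_i\cdot p_i=-m_i^2$ and $p_0=\sum_i p_i$. Since $-p_i\cdot p_j\ge m_im_j$, we have the mass-loss inequality
\begin{equation}
m_0\ge\sum_{i=1}^N m_i .
\label{eq:massloss}
\end{equation}

We need a stronger form. Take a vector $X$ and a number $\kappa\ge0$ with $X\cdot X\le\kappa$, and put $\mathcal E_i=-X\cdot p_i$. Choose numbers $0\le\mu_i\le m_i$ for the fragments and let $\mu_0=\sum_i\mu_i$, so that $\mu_0\le m_0$. Then
\begin{equation}
\sqrt{\mathcal E_0^2+\kappa(m_0^2-\mu_0^2)}\ \ge\ \sum_{i=1}^N\sqrt{\mathcal E_i^2+\kappa(m_i^2-\mu_i^2)} .
\label{eq:local}
\end{equation}

To prove this for $\kappa>0$, add two spacelike directions to the tangent space, as in the Kaluza--Klein description of mass, and define
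\begin{equation}
\hat p_i=(p_i,\mu_i,0),\qquad \hat X=\big(X,0,\sqrt{\kappa-X\cdot X}\big).
\end{equation}
The $\hat p_i$ are future-directed and causal, $\hat p_0=\sum_i\hat p_i$, and $\hat X\cdot\hat X=\kappa$. The projections orthogonal to the spacelike vector $\hat X$ are $\hat p_i+\mathcal E_i\hat X/\kappa$. They are again future-directed, their sum is conserved, and their squared masses are $m_i^2-\mu_i^2+\mathcal E_i^2/\kappa$. Equation (\ref{eq:massloss}) applied to them is Equation (\ref{eq:local}). The case $\kappa=0$ follows by letting $\kappa\downarrow0$.

Since $\mathcal E_0=\sum_i\mathcal E_i$, it follows that
\begin{equation}
W\equiv\tfrac12\Big[\mathcal E+\sqrt{\mathcal E^2+\kappa(m^2-\mu^2)}\Big]
\qquad\text{satisfies}\qquad W_0\ge\sum_{i=1}^N W_i .
\label{eq:W}
\end{equation}
Note that $W$ is nonnegative and is a nondecreasing function of $\mathcal E$. For $X=\partial_t$, $\kappa=g_{tt}$ and $\mu_0=0$, the number $W_0$ is the classical local limit for a decay into two photons \cite{Wald,Chandra}.

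\section{Energy extraction during a decay cascade in Kerr spacetime}
\label{sec:cascade}

We use Boyer--Lindquist coordinates and geometric units with $M=1$ and $0\le a\le1$, and write
\begin{equation}
\Sigma=r^2+a^2\cos^2\theta,\qquad \Delta=r^2-2r+a^2,\qquad \delta=\sqrt\Delta .
\end{equation}
The prograde photon orbit lies at the unique root $r_{\rm p}\in[1,3]$ of $r(3-r)^2=4a^2$ \cite{BPT}. From now on,
\begin{equation}
r_*=\min(r_{\rm p},2),\qquad \kappa=\frac{2}{r_*}-1 .
\label{eq:kappa}
\end{equation}
Thus $\kappa=0$ for $a\le1/\sqrt2$, and $\kappa$ grows to $1$ at $a=1$.

A \emph{cascade} starts from one progenitor at $r\ge r_*$, with mass $m_0>0$ and energy $E_0$, where $E=-p_t$. The progenitor and its descendants undergo finitely many decays, anywhere outside the horizon. Between decays they follow geodesics of the fixed background and do not collide. Let $m_{\rm f}$ be the total rest mass of all final fragments. Let $E_{\rm out}$ and $m_{\rm out}$ be the total energy and rest mass of those that reach infinity. We will show that every cascade satisfies
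\begin{equation}
\boxed{\;4E_{\rm out}\,(E_{\rm out}-E_0)\le\kappa\,\big(m_0^2-m_{\rm f}^2\big)\;}
\label{eq:main}
\end{equation}
and
\begin{equation}
E_{\rm out}-E_0\le\frac12\Big(\sqrt{E_0^2+\kappa m_0^2}-E_0\Big)\Big(1-\frac{m_{\rm out}^2}{m_0^2}\Big).
\label{eq:payload}
\end{equation}
The second form applies to the MTW vehicle, or to a rocket that ejects its exhaust in any finite number of portions. Section \ref{sec:examples} shows that $\kappa$ cannot be lowered in either inequality.

The proof uses a vector field $X$ on the exterior such that $\mathcal E=-X\cdot p$ has three properties:
\begin{enumerate}
\item[(i)] $\mathcal E=E$ for $r\ge r_*$;
\item[(ii)] $\mathcal E$ does not increase along any future-directed timelike or null geodesic;
\item[(iii)] $X\cdot X\le\kappa$ everywhere.
\end{enumerate}
For $r\ge r_*$ we take $X=\partial_t$, whose norm is $2r/\Sigma-1\le\kappa$. This covers the whole exterior when $a=0$ or $a=1$. For $0<a<1$, introduce the linear functions of the momentum
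\begin{equation}
D=p_\phi-aE,\qquad P=\frac{r^2E-aD}{\delta},\qquad Z=\frac{\Sigma\,p^r}{\delta},\qquad P_*=\frac{r_*^2E-aD}{\delta_*},
\label{eq:DPZ}
\end{equation}
where $\delta_*=\delta(r_*)\le a$. Also let
\begin{equation}
\epsilon=\frac{a-\delta_*}{r_*^2},\qquad C=\frac{a-\epsilon r^2}{\delta},\qquad S=\sqrt{C^2-1}.
\end{equation}
Then $\kappa=\epsilon(a+\delta_*)$, $C(r_*)=1$, and $1<C\le a/\delta$ for $r_+<r<r_*$. In this inner region we define
\begin{equation}
\mathcal E=\mathcal U-\mathcal V,\qquad
\mathcal U=\frac{a+\delta_*}{2\delta_*}\,\frac{\delta}{r^2}\,(CP+SZ+D),\qquad
\mathcal V=\frac\epsilon2\,(P_*-D).
\label{eq:field}
\end{equation}
At $r=r_*$ this equals $(\delta P+aD)/r^2=E$, so $\mathcal E$ is continuous. Properties (ii) and (iii) are proved in Appendices \ref{app:mono} and \ref{app:norm}. When $\kappa=0$, Equation (\ref{eq:field}) reduces to the causal field of \cite{CWS}. When $\kappa>0$, the field is spacelike in part of the exterior.

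Now choose $0\le\mu\le m$ for each final fragment, and give every earlier particle the sum of the values $\mu$ of its decay products. By Equation (\ref{eq:massloss}), $\mu\le m$ holds throughout the cascade. Along each geodesic $W$ does not increase, by (ii). At each decay its sum does not increase, by (iii) and Equation (\ref{eq:W}). We may drop the fragments that do not escape, since $W\ge0$. Using (i) for the progenitor and for the escaping fragments, we obtain
\begin{equation}
\sum_{j\ {\rm escaping}}\Big[E_j+\sqrt{E_j^2+\kappa(m_j^2-\mu_j^2)}\Big]\le E_0+\sqrt{E_0^2+\kappa(m_0^2-\mu_0^2)} .
\label{eq:master}
\end{equation}

First take $\mu=m$ for every final fragment. The left-hand side is then $2E_{\rm out}\ge0$, and $\mu_0=m_{\rm f}$. This gives Equation (\ref{eq:main}). Next take $\mu=0$. By the triangle inequality, the left-hand side is at least $E_{\rm out}+(E_{\rm out}^2+\kappa m_{\rm out}^2)^{1/2}$. Hence $E_{\rm out}\le W_0-\kappa m_{\rm out}^2/(4W_0)$, while $E_0=W_0-\kappa m_0^2/(4W_0)$. Subtracting gives Equation (\ref{eq:payload}).

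Two consequences hold for a progenitor from infinity, which has $E_0\ge m_0$. Restoring $M$, the efficiency of any cascade obeys
\begin{equation}
\eta\le\tfrac12\big(\sqrt{2M/r_{\rm p}}-1\big)\qquad(a/M\ge1/\sqrt2).
\label{eq:eta}
\end{equation}
Moreover, an efficiency $\eta>0$ requires the mass loss
\begin{equation}
\frac{m_0-m_{\rm f}}{m_0}\ge1-\sqrt{1-\frac{4\eta(1+\eta)}{\kappa}\frac{E_0^2}{m_0^2}}\ >\ \frac{2}{\kappa}\,\frac{E_{\rm out}-E_0}{m_0}.
\label{eq:defect}
\end{equation}
Since $\kappa\le1$, the mass lost is always more than twice the energy gained.

\section{Energy extraction during a single decay}
\label{sec:single}

For one decay, the optimum can be found exactly at each incident energy. Let $1/\sqrt2<a<1$, set $m_0=1$, and let the progenitor arrive from infinity with $E_0\ge1$. The prograde unstable circular orbit with this energy has radius $r_{\rm c}\in(r_{\rm p},r_{\rm mb}]$, where $r_{\rm mb}=(1+\sqrt{1-a})^2$. Its constants are \cite{BPT}
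\begin{equation}
E_0=\frac{r_{\rm c}^{3/2}-2r_{\rm c}^{1/2}+a}{r_{\rm c}^{3/4}\big(r_{\rm c}^{3/2}-3r_{\rm c}^{1/2}+2a\big)^{1/2}},\qquad
D_{\rm c}=\frac{r_{\rm c}^{3/4}\big(r_{\rm c}^{1/2}-a\big)}{\big(r_{\rm c}^{3/2}-3r_{\rm c}^{1/2}+2a\big)^{1/2}} .
\end{equation}
The circular photon of unit energy has $D_\gamma=r_{\rm p}^{3/2}$. Write $\Pi=\Sigma p^r$. Equatorial geodesics with these two sets of constants have $\Pi=\pm\Pi_{\rm c}$ and $\Pi=\pm\Pi_\gamma$, where
\begin{equation}
\Pi_{\rm c}=(r_{\rm c}-r)\sqrt{(E_0^2-1)r^2+2rD_{\rm c}^2/r_{\rm c}^2},\qquad
\Pi_\gamma=(r-r_{\rm p})\sqrt{r(r+2r_{\rm p})}.
\end{equation}
For $r_{\rm p}\le r\le r_{\rm c}$, let $p_{\rm c}$ and $k$ be the corresponding ingoing momenta, and put
\begin{equation}
\Gamma(r)=-p_{\rm c}\cdot k=\frac{(E_0r^2-aD_{\rm c})(r^2-aD_\gamma)-\Delta D_{\rm c}D_\gamma-\Pi_{\rm c}\Pi_\gamma}{r^2\Delta}.
\end{equation}
The result is
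\begin{equation}
\boxed{\;\sup E_{\rm out}=\max\Big\{E_0,\ \max_{r_{\rm p}\le r\le r_{\rm c}}\frac1{2\Gamma(r)}\Big\}\;}
\label{eq:single}
\end{equation}
The supremum runs over all incident orbits of energy $E_0$, all decay points, and all numbers, masses and directions of fragments. The proof is in Appendix \ref{app:single}. The best gain is approached by a decay into two photons. The progenitor barely crosses its potential barrier, and the energetic photon is emitted inward and barely turns around.

For a particle dropped from rest, $E_0=1$ and $r_{\rm c}=D_{\rm c}=r_{\rm mb}$. The condition $2\Gamma<1$ says that $p_{\rm c}-k$ is timelike. This vector has $E=0$, $D=D_{\rm c}-D_\gamma$ and $\Pi=\Pi_\gamma-\Pi_{\rm c}$, so its squared mass is $[r(2-r)D^2-\Pi^2]/(r^2\Delta)$. A gain is therefore possible if and only if
\begin{equation}
\Big|\sqrt2\,(r_{\rm mb}-r)-(r-r_{\rm p})\sqrt{r+2r_{\rm p}}\Big|<\big(r_{\rm p}^{3/2}-r_{\rm mb}\big)\sqrt{2-r}
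\label{eq:criterion}
\end{equation}
for some $r$ with $r_{\rm p}\le r\le\min(2,r_{\rm mb})$. Appendix \ref{app:threshold} shows that this holds exactly when $a>a_1$, where
\begin{equation}
0.765\le a_1<0.767 .
\label{eq:a1}
\end{equation}
A decay at the turning point of such a particle would need $r_{\rm mb}<2$, that is, $a>2\sqrt2-2\simeq0.828$.

\section{Examples}
\label{sec:examples}

We first show that $\kappa$ is optimal. For $a\le1/\sqrt2$, any distant decay whose fragments all escape gives equality in Equations (\ref{eq:main}) and (\ref{eq:payload}). For $a>1/\sqrt2$ we use the familiar equatorial decays at a common turning point \cite{Chandra,ZP,Zaslavskii}.

Fix $r_{\rm p}<r<2$ and put $f=2/r-1$. Let $k_\pm$ be the equatorial null momenta with $Z=0$ and $P=\pm D=r^2/(a\pm\delta)$. They have $E=\pm1$ and $-k_+\cdot k_-=2/f$. For $0\le\rho<\rho_0<1$, consider the decay $p_0=p_1+p_2$ with
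\begin{equation}
p_0=k_++\rho_0k_-,\qquad p_1=b_1(k_++\rho k_-),\qquad p_2=b_2(\rho k_++k_-),
\label{eq:family}
\end{equation}
where $b_1=(1-\rho\rho_0)/(1-\rho^2)$ and $b_2=(\rho_0-\rho)/(1-\rho^2)$. Here $m_0^2=4\rho_0/f$ and $m_{\rm f}^2=4\rho(b_1+b_2)^2/f$, so $m_{\rm f}/m_0$ takes every value in $[0,1)$ as $\rho$ varies. Using $\rho_0=(b_1+\rho b_2)(\rho b_1+b_2)$, we find
\begin{equation}
f\,(m_0^2-m_{\rm f}^2)=4b_1b_2(1-\rho)^2=4E_1(E_1-E_0).
\end{equation}
This is Equation (\ref{eq:main}) with equality and with $f$ in place of $\kappa$. The choice $p_1=k_++\rho k_-$, $p_2=(\rho_0-\rho)k_-$ does the same for Equation (\ref{eq:payload}), both sides being $\rho_0-\rho$.

It remains to connect particles 0 and 1 to infinity. On an equatorial geodesic with $E\ge m$, the function
\begin{equation}
\Pi^2/r^2=(E^2-m^2)r^2+2m^2r+2D^2/r-(2aED+D^2+a^2m^2)
\label{eq:convex}
\end{equation}
is convex in $r$. A turning point with outward acceleration is therefore joined to infinity. At a turning point, Equation (\ref{eq:motion}) gives
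\begin{equation}
\dot Z=P^2\big[-A+Bv-(1-v^2)/r\big],\qquad v=D/P .
\end{equation}
The bracket increases with $v\ge0$, and it is positive at $v=1$ by Equation (\ref{eq:AB}). For $k_++\rho k_-$, both $v$ and $E/m$ increase as $\rho$ decreases, with limits $1$ and $\infty$. Thus, for small $\rho_0$, particle 0 comes from infinity and particle 1 escapes for every $\rho<\rho_0$. Letting $r\downarrow r_{\rm p}$ gives $f\to\kappa$. The constant is therefore optimal at every spin and every prescribed mass ratio below one, even among progenitors from infinity.

For $a<1$, this limit uses increasingly relativistic progenitors. If $r>r_{\rm mb}$, however, every $E_0/m_0\ge1$ is allowed. Indeed, for $E=m=1$ the right-hand side of Equation (\ref{eq:convex}) is positive at $D=0$ and equals $4r-(r+a)^2<0$ at $D=r$. The root in between has $P>0$, $v>0$ and radial derivative $2-2D^2/r^2>0$, and larger energies correspond to smaller $\rho_0$. At $a=1$ we have $r_{\rm mb}=r_{\rm p}=1$, so both bounds are then sharp at every incident energy as well.

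Next, two decays let a particle dropped from rest gain energy for every $a>1/\sqrt2$. Trace a progenitor (\ref{eq:family}) with $E_0>m_0$ back to a large radius. Let an equatorial particle dropped from rest, with zero angular momentum, decay there into a photon and a fragment on this geodesic. Momentum conservation fixes the mass of the fragment. The photon is almost radially outgoing and escapes. The first decay thus costs no energy, and the second yields a gain. For $1/\sqrt2<a\le a_1$, no single decay can do this.

Table \ref{tab:eff} evaluates the formulas for a particle dropped from rest. The single-decay values at $a=0.8$, $0.9$ and $0.95$ agree with the optima that Buffoli \cite{Buffoli} found by a numerical search over equatorial decays. Equation (\ref{eq:single}) shows that they are global optima.

\begin{table}[htbp]
\centering
\caption{Efficiency, in percent, for a particle dropped from rest at infinity.}
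\label{tab:eff}
\begin{tabular}{ccccc}
\hline
$a/M$ & $\kappa$ & Classical bound (\ref{eq:classical}) & Cascade bound (\ref{eq:main}) & Single-decay optimum\\
\hline
$0.70$ & $0$ & $4.0$ & $0$ & $0$\\
$0.75$ & $0.044$ & $4.9$ & $1.1$ & $0$\\
$0.80$ & $0.104$ & $5.9$ & $2.5$ & $1.1$\\
$0.90$ & $0.284$ & $9.0$ & $6.7$ & $5.5$\\
$0.95$ & $0.443$ & $11.7$ & $10.1$ & $9.2$\\
$1$ & $1$ & $20.7$ & $20.7$ & $20.7$\\
\hline
\end{tabular}
\end{table}

Table \ref{tab:defect} treats the three decays of \cite{ZR,RPQZ}, which have $a=M$ and $E_0=m_0$. Its last column, from Equation (\ref{eq:defect}), is the exact infimum of the mass loss over all cascades with the same efficiency.

\begin{table}[htbp]
\centering
\caption{Actual and minimal fractional mass loss for the examples of \cite{ZR}.}
\label{tab:defect}
\begin{tabular}{cccc}
\hline
$r/M$ & $\eta$ & $1-m_{\rm f}/m_0$ & Infimum at this $\eta$\\
\hline
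$1.2$ & $0.1450$ & $0.963$ & $0.420$\\
$1.5$ & $0.0768$ & $0.961$ & $0.182$\\
$1.9$ & $0.0124$ & $0.956$ & $0.025$\\
\hline
\end{tabular}
\end{table}

\section{Discussion and conclusions}
\label{sec:concl}

The rest mass lost in the Penrose process controls the energy that can be extracted, through Equation (\ref{eq:main}). The optimal coefficient is the positive part of $g_{tt}$ on the prograde photon orbit. Decays closer to the horizon allow a larger local gain. However, no choice of inclined orbits, additional fragments or further decays can bring more than this bound to infinity. In particular, the $20.7\%$ limit of extreme Kerr holds for the summed energy of an entire cascade.

The results concern neutral test particles in a fixed background. Collisions, and repeated processes that change the black hole \cite{RPQZ}, are not covered. One question about decays also remains. For $1/\sqrt2<a/M<1$ and a progenitor from infinity with a prescribed finite $E_0/m_0$, the best cascade lies between Equations (\ref{eq:single}) and (\ref{eq:main}), and we have not determined its exact output.

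\appendix
\section{Appendix}

\subsection{Geodesic equations}
\label{app:geo}

We use Carter's separation of the geodesic equations \cite{Carter}, in the variables also used in \cite{CWS}. Let $T=p_\phi/\sin\theta-aE\sin\theta$, understood as a limit on the axis. The components of $p$ in the orthonormal Carter frame are $(P,Z,p_\theta,T)/\sqrt\Sigma$, with $P>0$. The quantity $K=p_\theta^2+T^2+m^2a^2\cos^2\theta$ is conserved, and
\begin{equation}
Z^2=P^2-K-m^2r^2 .
\end{equation}
The definitions give
\begin{equation}
E=\frac{\delta P+aT\sin\theta}{\Sigma},\qquad
D=T\sin\theta-aE\cos^2\theta=\frac{r^2T\sin\theta-a\delta P\cos^2\theta}{\Sigma}.
\label{eq:ED}
\end{equation}
Consequently,
\begin{equation}
D\le|T|\le\sqrt K\le\sqrt{P^2-Z^2}.
\label{eq:Dbound}
\end{equation}
A prime denotes $\partial_r$ at fixed constants of motion. A dot denotes the derivative along the geodesic with respect to $\lambda$, where $d\lambda=\delta\,d\tau/\Sigma$ and $p^\alpha=dx^\alpha/d\tau$. Then
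\begin{equation}
\dot r=Z,\qquad \dot Z=PP'-m^2r,\qquad P'=-AP+BD,
\label{eq:motion}
\end{equation}
where
\begin{equation}
A=\frac{r-1}{\Delta}-\frac2r=\Big(\ln\frac{\delta}{r^2}\Big)',\qquad B=\frac{2a}{r\delta}.
\end{equation}
We have $r\Delta(A-B)=3r-r^2-2a^2-2a\delta$. If this vanishes, squaring gives $r(3-r)^2=4a^2$. It equals $r_+(r_+-1)$ at the horizon and $2-4a^2$ at $r=2$. Hence
\begin{equation}
A>B\quad(r_+<r<r_{\rm p}),\qquad A<B\quad(r_{\rm p}<r\le2).
\label{eq:AB}
\end{equation}
Together with $D\le P$, this implies
\begin{equation}
\dot Z\le-m^2r\qquad(r_+<r\le r_{\rm p}).
\label{eq:inward}
\end{equation}
We also use $a=\sqrt{r_{\rm p}}\,(3-r_{\rm p})/2$ and $\delta(r_{\rm p})=\sqrt{r_{\rm p}}\,(r_{\rm p}-1)/2$.

\subsection{Proof of property (ii)}
\label{app:mono}

Let $r_+<r<r_*$. Since $\mathcal V$ is conserved, only $\mathcal U$ matters. The function $C$ is the value of $P$ for $E=-\epsilon$ and $D=-1$. Therefore $C'=-AC-B$ and $S'=CC'/S$. Define
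\begin{equation}
\zeta=Z/S,\qquad x=P+\zeta C,\qquad y=D-\zeta,\qquad J=P^2-Z^2-D^2 .
\end{equation}
By Equation (\ref{eq:motion}), $\dot{\mathcal U}$ is a positive multiple of
\begin{align}
&AZ(CP+SZ+D)+Z(C'P+CP'+S'Z)+S(PP'-m^2r)\nonumber\\
&\qquad=-SA\,(P^2+\zeta CP-\zeta D+\zeta^2)+SB\,xy-Sm^2r\nonumber\\
&\qquad=-\tfrac12S\big[A(x^2+y^2+J)-2Bxy\big]-Sm^2r .
\label{eq:Udot}
\end{align}
If $J\ge0$, the bracket is nonnegative because $A>B>0$.

The case $J<0$ can occur off the equator. There we show that $xy\le0$ and $y^2\ge-J$, which again makes the bracket nonnegative. Put $\sigma=\sqrt{P^2-Z^2}$, $n=\sqrt{-J}$ and $\ell=|D|+n$. Equation (\ref{eq:Dbound}) forces $D<-\sigma$, and $2|D|=\ell+\sigma^2/\ell$. By Equation (\ref{eq:ED}),
\begin{equation}
\sigma<|D|\le\sigma\sin\theta+aE(1-\sin^2\theta).
\end{equation}
This implies $2aE>\sigma$. Maximizing the right-hand side over $\sin\theta$ gives $2|D|\le2aE+\sigma^2/(2aE)$. The function $s+\sigma^2/s$ increases for $s>\sigma$, so $\ell\le2aE$. Since $|D|\ge\ell/2$ and $r>a$,
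\begin{equation}
\delta P=r^2E+a|D|\ge\frac{r^2+a^2}{2a}\,\ell\ge a\ell,
\qquad\text{and hence}\qquad \sigma<\ell\le P/C .
\end{equation}
If $Z\ge0$, then $x>0$ and $y\le D\le-n$. If $Z<0$, then $Z^2=P^2-\sigma^2\ge P^2S^2/C^2$, so $-\zeta\ge P/C\ge\ell$. This gives $x\le0$ and $y\ge n$. The claim holds in both cases.

Along a geodesic, $\mathcal E$ is thus continuous, equal to the constant $E$ whenever $r\ge r_*$, and nonincreasing on each interval with $r<r_*$. This proves (ii).

\subsection{Proof of property (iii)}
\label{app:norm}

Fix $r\in(r_+,r_*)$. Using $aD=r^2E-\delta P$, write $\mathcal E=c_1E+c_2P+c_3Z$ with coefficients independent of $\theta$. Equation (\ref{eq:ED}) gives
\begin{equation}
X\cdot X=c_1^2\Big(\frac{2r}{\Sigma}-1\Big)-2c_1c_2\delta+(c_3^2-c_2^2)\,\Sigma .
\end{equation}
This is convex in $\Sigma$, so it suffices to check the equator and the axis. Write $X=X_U-X_V$, following Equation (\ref{eq:field}).

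On the equator, $X_U=(a+\delta_*)\,\delta\,q/(2\delta_*)$, where $q$ is the null momentum with $(P,Z,D)=(C,-S,-1)$. Since $\mathcal V(q)=\epsilon$,
\begin{equation}
X\cdot X=\kappa\,\delta/\delta_*+X_V\cdot X_V .
\end{equation}
If $\kappa=0$, then $X_V=0$ and we are done. Otherwise $r_*=r_{\rm p}\in(1,2)$ and
\begin{equation}
\mathcal V=\frac{2-r_{\rm p}}{r_{\rm p}-1}\Big(E-\frac{D}{r_{\rm p}^{3/2}}\Big),\qquad
X_V\cdot X_V=\kappa\,(2-r_{\rm p})\,\frac{r+2r_{\rm p}}{r\,r_{\rm p}}\,\frac{(r_{\rm p}-r)^2}{4\delta_*^2}
\le\frac{3\kappa(r_{\rm p}-r)^2}{4\delta_*^2}.
\end{equation}
On the other hand,
\begin{equation}
1-\frac{\delta}{\delta_*}\ge\frac{\delta_*^2-\delta^2}{2\delta_*^2}=\frac{(r_{\rm p}-r)(r_{\rm p}+r-2)}{2\delta_*^2}.
\end{equation}
Thus $X\cdot X\le\kappa$ provided that $r_{\rm p}-1\le5(r-1)$. This holds because
\begin{equation}
(r-1)^2>1-a^2=(r_{\rm p}-1)^2(1-r_{\rm p}/4)\ge(r_{\rm p}-1)^2/2 .
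\end{equation}

On the axis, $\Sigma=r^2+a^2$ and $D=-aE=-a\delta P/\Sigma$. Therefore
\begin{equation}
\mathcal U=\frac{(a+\delta_*)\,\delta}{2\delta_*r^2}\Big[\Big(C-\frac{a\delta}{\Sigma}\Big)P+SZ\Big],\qquad
\mathcal V=\frac{\epsilon\,\delta\,[r_*^2+a(a+\delta_*)]}{2\delta_*\Sigma}\,P .
\end{equation}
The vector $X_U$ is causal, because $C-S\ge1/(2C)\ge\delta/(2a)\ge a\delta/\Sigma$. The vector $X_V$ is timelike or zero. Hence
\begin{equation}
X\cdot X\le-2X_U\cdot X_V\le\frac{\kappa\,[r_*^2+a(a+\delta_*)]}{2\delta_*^2}\;\frac{\delta\,(a-\epsilon r^2)}{r^2}.
\end{equation}
This settles the case $\kappa=0$. For $\kappa>0$, the last factor has logarithmic derivative $A-2\epsilon r/(C\delta)\ge A-B>0$, since $\epsilon r^2\le a$ and $C\ge1$. The right-hand side is thus at most its value at $r_{\rm p}$, which is $\kappa(3+r_{\rm p})/(4r_{\rm p})\le\kappa$. This proves (iii).

\subsection{Derivation of Equation (\ref{eq:single})}
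\label{app:single}

\paragraph{Comparison of orbits.} Take an equatorial reference orbit with energy $E>0$, mass $\bar m$ and $0<\bar D\le ED_\gamma$. Take any other geodesic with the same energy and $m\ge\bar m$. There are two alternatives.

If $D>\bar D$, then $0<P<\bar P$ and $K\ge D^2>\bar D^2$. Hence $Z^2<\bar Z^2$ wherever the second geodesic goes.

If $D\le\bar D$, then
\begin{equation}
Z^2-\bar Z^2=a(\bar D-D)\,\frac{P+\bar P}{\delta}-(m^2-\bar m^2)r^2+{\rm const}
\end{equation}
is a nonincreasing function of $r$. To see this, write $P/\delta=E(r^2-aD_\gamma)/\Delta+a(ED_\gamma-D)/\Delta$, and likewise for $\bar P$. The second term does not increase. For the first,
\begin{equation}
\Big(\frac{r^2-aD_\gamma}{\Delta}\Big)'=-\frac{2}{\Delta^2}\big[r^2-a(a+D_\gamma)r+aD_\gamma\big]\le0,
\end{equation}
because the discriminant of the bracket is $aD_\gamma[(3-r_{\rm p})(3+r_{\rm p})^2-32]/8\le0$.

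The orbit with momentum $p_{\rm c}$ crosses $r_{\rm p}$, where the reference photon has $\bar Z=0$. The first alternative is thus excluded, and $D_{\rm c}\le E_0D_\gamma$. We may therefore use this orbit as a reference too. A progenitor that reaches $r<r_{\rm c}$ has crossed $r_{\rm c}$, so it falls under the second alternative. It has $Z^2\ge\bar Z^2>0$ inside $r_{\rm c}$ and cannot turn there. Thus
\begin{equation}
\Pi_0\le-\Pi_{\rm c}\qquad(r<r_{\rm c}).
\label{eq:parent}
\end{equation}
An escaping fragment that starts inward must turn at a smaller radius. This is impossible if it starts at $r\le r_{\rm p}$, by Equation (\ref{eq:inward}). If it starts at $r>r_{\rm p}$, either alternative gives $Z^2\le\bar Z^2$ at $r$, with the photon as reference. Every escaping fragment therefore has
\begin{equation}
\Pi\ge-E\,\Pi_\gamma^+,\qquad \Pi_\gamma^+=\max(\Pi_\gamma,0).
\label{eq:escape}
\end{equation}

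\paragraph{Local condition.} Suppose that $w=E_{\rm out}>E_0$, and let $G=w-E_0$. Let $p_1$ be the total momentum of the escaping fragments and $p_2$ that of the others. Since $p_2$ has energy $-G<0$, the decay occurs where $f\equiv2r/\Sigma-1>0$. There $\partial_t$ and $\partial_r$ span a spacelike plane. In an orthonormal basis of this plane a momentum has components
\begin{equation}
\mathbf p=\big(E/\sqrt f,\ \Pi/\sqrt h\big),\qquad h=\Delta\Sigma .
\end{equation}
Its part orthogonal to the plane has mass $(m^2+|\mathbf p|^2)^{1/2}$. Equation (\ref{eq:massloss}) for these parts gives
\begin{equation}
|\mathbf p_1|+|\mathbf p_2|\le\sqrt{1+|\mathbf p_1+\mathbf p_2|^2}.
\label{eq:ellipse}
\end{equation}
Put $s_1=\Pi_1/w$, $s_2=\Pi_2/G$ and $\sinh\chi_i=s_i\sqrt{f/h}$. Squaring shows that Equation (\ref{eq:ellipse}) is equivalent to $2wG\,\Phi\le1$, where
\begin{equation}
\Phi=\frac{1+\cosh(\chi_1-\chi_2)}{f}
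=\frac1f-\frac{s_1s_2}{h}+\sqrt{\Big(\frac1f-\frac{s_1s_2}{h}\Big)^2+\frac{(s_1+s_2)^2}{fh}} .
\label{eq:Phi}
\end{equation}

\paragraph{Upper bound.} For $r<r_{\rm c}$, Equations (\ref{eq:parent}) and (\ref{eq:escape}) give
\begin{equation}
s_1\ge\bar s_1\equiv-\Pi_\gamma^+,\qquad s_2\le\bar s_2\equiv(w\Pi_\gamma^+-\Pi_{\rm c})/G .
\end{equation}
The difference $\bar s_1-\bar s_2$ is positive for $r\le r_{\rm p}$ and negative at $r_{\rm c}$. Let $r_1$ be its first zero. Keeping $w$ and $G$ fixed, we claim that $2wG\Phi\le1$ also holds on the equator, with $s_i=\bar s_i$, at some radius in $[r_{\rm p},r_1]$ below $2$.

If the decay occurs at $r\ge r_1$, then $\Phi\ge2/f\ge2/(2/r_1-1)$. The last expression is the equatorial value of $\Phi$ at $r_1$ with $s_i=\bar s_i$, so the claim holds there.

If the decay occurs at $r<r_1$, then $s_2\le\bar s_2<\bar s_1\le s_1$. By the first form in Equation (\ref{eq:Phi}), replacing $s_i$ by $\bar s_i$ does not increase $\Phi$. Now $\bar s_1\bar s_2\ge0$ and $fh=\Delta(2r-\Sigma)$. By the second form, lowering $\Sigma$ to $r^2$ does not increase $\Phi$ either. This proves the claim if $r\ge r_{\rm p}$. If $r<r_{\rm p}$, then $\bar s_1=0$, and the equatorial condition is equivalent to
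\begin{equation}
4wG+\frac{4w^2}{r^2}\,\frac{\Pi_{\rm c}^2}{\Delta}\le\frac2r-1 .
\end{equation}
By Equation (\ref{eq:inward}), $(\Pi_{\rm c}^2/\Delta)'\le-2r$. The derivative of the left-hand side is thus at most $-8w^2/r$, which is less than $-2/r^2$. The condition therefore persists up to $r_{\rm p}$, and the claim follows.

At the radius so obtained, Equation (\ref{eq:ellipse}) holds with $\mathbf p_1=w\mathbf k$ and $\mathbf p_1+\mathbf p_2=\mathbf p_{\rm c}$. Both $p_{\rm c}$ and $k$ are equatorial. Their parts orthogonal to the plane thus lie along one timelike direction, with lengths $(1+|\mathbf p_{\rm c}|^2)^{1/2}$ and $|\mathbf k|$. The inequality then says that $p_{\rm c}-wk$ is causal, so $1-2w\Gamma\ge0$. This is the upper bound in Equation (\ref{eq:single}).

\paragraph{Attainment.} A distant decay into two escaping photons gives $E_{\rm out}=E_0$. Now fix $r\in(r_{\rm p},r_{\rm c})$. An equatorial progenitor $p_0$ with $D$ slightly below $D_{\rm c}$ has $\Pi^2>\Pi_{\rm c}^2$ at all radii down to $r$, so it arrives from infinity. An ingoing equatorial photon $\tilde k$ at $r$, with unit energy and $D$ slightly above $D_\gamma$, cannot reach $r_{\rm p}$. It turns and escapes, by the convexity of Equation (\ref{eq:convex}). For $w=1/(2|p_0\cdot\tilde k|)$, the remainder $p_0-w\tilde k$ is null and future-directed. As the two values of $D$ tend to $D_{\rm c}$ and $D_\gamma$, $w$ tends to $1/(2\Gamma(r))$. The endpoints follow by continuity.

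\subsection{Derivation of Equation (\ref{eq:a1})}
\label{app:threshold}

Let $E_0=1$ and $Y=\Pi_{\rm c}-\Pi_\gamma$, and consider $r\in[r_{\rm p},r_{\rm mb}]$ with $r<2$. The condition $2\Gamma<1$ is the strict form of Equation (\ref{eq:ellipse}) with $\mathbf p_1=\mathbf k$ and $\mathbf p_2=(0,-Y/\sqrt h)$. For $Y\ge0$ it reads
\begin{equation}
2Y<f\,\Pi_\gamma+\sqrt{f^2\Pi_\gamma^2+fh}.
\label{eq:Y}
\end{equation}
Since $Y>0$ at $r_{\rm p}$, a negative value of $Y$ implies a zero at a smaller radius, where Equation (\ref{eq:Y}) holds. A gain is therefore possible exactly when Equation (\ref{eq:Y}) holds at some such $r$.

If $r_{\rm mb}<2$, it holds at $r=r_{\rm mb}$. While $r_{\rm mb}\ge2$, increasing $a$ at fixed $r$ lowers $\Pi_{\rm c}$ and raises both $\Pi_\gamma$ and $h$. The spins that allow a gain thus form an interval $a>a_1$.

At $a=0.767$ we have $r_{\rm p}\simeq1.8817$ and $r_{\rm mb}\simeq2.1984$. The expression inside the modulus in Equation (\ref{eq:criterion}) is then about $-0.003$ at $r=2$. It vanishes at some $r\in(r_{\rm p},2)$, so a gain is possible.

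At $a=0.765$ we have $r_{\rm p}\simeq1.8859$ and $r_{\rm mb}\simeq2.2045$. The same expression exceeds $0.014$ at $r=2$, and its slope is at most $-\sqrt2-\sqrt{3r_{\rm p}}<-3.7$. It is therefore larger than $0.014+3.7(2-r)\ge0.45\sqrt{2-r}$. Since $r_{\rm p}^{3/2}-r_{\rm mb}<0.39$, Equation (\ref{eq:criterion}) fails at every radius. This proves Equation (\ref{eq:a1}).

\end{document}
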